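\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{Def}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof~}}
\newcommand{\epf}{\hfill$\Box$\bigskip}

\begin{document}
\title{\bf Unipotent automorphisms of residually finite groups\\
and finite groups of nil-automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $h$ be an automorphism of a group $G$, and put $[g,_0h]=g$ and
$[g,_{i+1}h]=[[g,_ih],h]$ for $g\in G$. In Plotkin's terminology, $h$ is a
\emph{nil-automorphism} when each $g$ satisfies $[g,_nh]=1$ for some $n$, and
$h$ is \emph{$n$-unipotent} when the same $n$ serves for all $g$. In view of
Kolchin's theorem and of the theory of Engel groups, one hopes that a group
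consisting of such automorphisms is close to being nilpotent.

Casolo and Puglisi \cite{CP} confirmed this in two situations. Their main
result, \cite[Theorem C]{CP}, concerns a finitely generated group $H$ of
$n$-unipotent automorphisms of a profinite group $G$. If $G$ has a basis of
$H$-invariant open normal subgroups, then $H$ is nilpotent and the closure of
$[G,H]$ is pro-nilpotent. They also proved that a finite group of
nil-automorphisms of $G$ is nilpotent when $G$ is \emph{locally graded}, that
is, when each non-trivial finitely generated subgroup of $G$ has a non-trivial
finite quotient. They raised two questions, which we paraphrase.

\bigskip

{\bf Question 1} \emph{Must a finite group of nil-automorphisms of an arbitrary
group be nilpotent?}

\bigskip

{\bf Question 2} \emph{For which $G$ are the groups of $n$-unipotent
automorphisms of $G$ locally nilpotent?}

\bigskip

Later work on Question 2 has concentrated on soluble groups \cite{Fr,PT1,PT2}.
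Puglisi and Traustason \cite{PT1} showed that $H$ stabilizes a finite series, and
so is nilpotent, when $G$ and $H$ are both soluble and $H$ is finitely
generated. In \cite{PT2} they related the case of an arbitrary $H$ acting on a
finitely generated soluble group to infinite Burnside groups.

Our first theorem needs no invariant residual system, and its first part needs
no finiteness condition on $H$. It covers all residually finite groups and all
residually soluble groups.

\bigskip

{\bf Theorem A} \emph{There are functions $c(n)$, $e(n)$, $f(n,d)$ with the
following property. Let $G$ be a group in which every non-trivial normal
subgroup has a non-trivial finite or abelian quotient, and let $H$ be any group
of $n$-unipotent automorphisms of $G$.}
\begin{enumerate}
\item \emph{$H$ has a nilpotent normal subgroup $K$ of class at most $c(n)$ such
that $H/K$ has exponent dividing $e(n)$ and is a direct product of $p$-groups.}
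\item \emph{$H$ is locally nilpotent if and only if it is locally graded. In
that case its $d$-generator subgroups have class at most $f(n,d)$.}
\end{enumerate}

The invariant basis in \cite[Theorem C]{CP} forces $H$ to be residually finite,
so that theorem is a special case (see Corollary \ref{rf}). So is the nilpotency
statement just quoted from \cite{PT1}. The examples ending Section 2 show that
the conditions on $H$ in part 2 cannot be relaxed, even for abelian $G$.

One would most like to have nilpotency with no hypothesis on $G$ at all, and
Question 1 asks for this when $H$ is finite. The answer is negative.

\bigskip

{\bf Theorem B} \emph{Let $H$ be a finite group all of whose non-trivial
elements have prime order, for example $S_3$, $A_4$ or $A_5$. Then $H$ acts
faithfully by nil-automorphisms on some finitely generated group.}

\bigskip

Thus a finite group of nil-automorphisms can even be non-abelian simple. Our
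construction gives no uniform bound on the length of the Engel commutators. We
do not know whether Theorem A holds for all groups $G$, or even for all locally
graded ones.

Theorem A is proved in Section 2. Its form recalls the theorem of Burns and
Medvedev on $n$-Engel groups \cite{BM}. Like that theorem and the work of Crosby
and Traustason \cite{CT}, it rests on results of Zelmanov. We also adapt two
commutator arguments from \cite{CP}, as indicated below. Theorem B is proved in
Section 3, by taking a direct limit of hyperbolic groups in the manner of Gromov
and Ol'shanskii. Each step is a Dehn filling \cite{GM1,Os} which turns a
suitable subgroup generated by two conjugates into a finite group.

\section{Groups with finite or abelian quotients}

We start with modules. The first lemma is a known type of consequence of
Zelmanov's theorem \cite{Z1} that $m$-Engel Lie algebras of characteristic zero
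are nilpotent (compare \cite{CT}). We include a proof because we can assume
nothing about $H$.

\begin{lemma}\label{module}
For each $m$ there are positive integers $r$ and $N$ with the following
property. If $H$ is any group and $M$ is a $\mathbb ZH$-module with
$M(h-1)^m=0$ for all $h\in H$, then $N[M,_rH]=0$.
\end{lemma}

\pf Let $F$ be free on $x_1,x_2,\dots$, let $R$ be the quotient of $\mathbb ZF$
by the ideal generated by all $(x-1)^m$ with $x\in F$, and put
$A=R\otimes\mathbb Q$. Each $x\in F$ has a nilpotent logarithm in $A$. For
$w_1,\dots,w_l\in F$ the polynomial
$$\bigl(\exp(t_1\log w_1)\cdots\exp(t_l\log w_l)-1\bigr)^m\in A[t_1,\dots,t_l]$$
vanishes on $\mathbb Z^l$, so it is zero. Hence $(u-1)^m=0$ for all $u$ in the
group $U$ generated by the units $\exp(s\log x)$ of $A[t]$, where $x\in F$ and
$s\in t\mathbb Q[t]$.

Let $L_k$ be the additive group of those $a\in A$ for which some $u\in U$ is
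congruent to $1+t^ka$ modulo $t^{k+1}$. Then $a^m=0$ for $a\in L_k$.
Substituting $t^j$ for $t$ gives $L_k\leq L_{kj}$, and taking group commutators
gives $[L_k,L_j]\leq L_{k+j}$. So $\bigcup L_k$ is a Lie ring. It contains each
$\mathbb Q\log x$, and hence the Lie $\mathbb Q$-algebra $L$ which these
generate.

Regard $A$ as an abelian Lie algebra on which $L$ acts by right multiplication.
The semidirect sum is $3m$-Engel, hence nilpotent by \cite{Z1}. Thus, for some
$r$, all products of $r$ elements of $L$ vanish in $A$. Therefore
$(x_1-1)\cdots(x_r-1)$ is zero in $A$, and has finite additive order $N$ in $R$.
The lemma follows on mapping the $x_i$ to arbitrary elements of $H$. \epf

The next lemma is a version of an argument used in \cite{CP} for
abelian-by-cyclic groups.

\begin{lemma}\label{cocycle}
Let $H$ act on a group $S$ by $n$-unipotent automorphisms, and let $R$ be an
$H$-invariant normal subgroup of $S$. If $A\trianglelefteq H$ centralizes $R$
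and $S/R$, then $A/C_A(S)$ is abelian, and $H$ acts on it by $n^2$-unipotent
automorphisms.
\end{lemma}

\pf The centralizer of $R$ is normal in $S\rtimes H$, so $[S,A]$ lies in the
centre $Z$ of $R$. For each $g\in S$ the map $a\mapsto[g,a]$ is therefore a
homomorphism $A\to Z$, and $A/C_A(S)$ is abelian.

Fix $h\in H$. Put $X_i=\{g\in S\mid[g,_ih]=1\}$ and $A_i=C_A(X_i)$. The $A_i$
are $h$-invariant, $A_0=A$ and $A_n=C_A(S)$. If $a\in A_i$ and $g\in X_{i+1}$,
then $a^h$ centralizes $[g,h]$, so
$$[g,a]^h=[g[g,h],a^h]=[g,a^h]^{[g,h]},\qquad\mbox{that is,}\qquad
[g,a^h]=[g,a]^{h^g}.$$
Since $h^g$ is $n$-unipotent on $Z$, we get $[g,[a,_nh]]=1$. Thus
$[a,_nh]\in A_{i+1}$ for all $a\in A_i$. \epf

Finite quotients can be handled whether or not they are $H$-invariant.

\begin{lemma}\label{finite}
Let $H$ act on a group $S$ by $n$-unipotent automorphisms. Then the image of
$[S,H]$ in every finite quotient $S/Y$ is nilpotent.
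\end{lemma}

\pf Fix $h\in H$. By induction,
$[g,_ih]\in\langle g,g^h,\dots,g^{h^{i-1}}\rangle g^{h^i}$. Hence
$g^{h^n}\in\langle g,\dots,g^{h^{n-1}}\rangle$ for all $g\in S$. It follows that
$Y_0=\bigcap_{0\leq i<n}Y^{h^{-i}}$ satisfies $Y_0^h\leq Y_0$, and equality
holds because $Y_0$ has finite index. By Baer's theorem \cite{Ba}, the left
Engel elements of a finite group lie in its Fitting subgroup. So $[S/Y_0,h]$ is
a nilpotent normal subgroup of $S/Y_0$, and $[S,h]$ maps into the Fitting
subgroup of $S/Y$. This holds for every $h$. \epf

{\bf Theorem A} \emph{Suppose that every non-trivial normal subgroup of $G$ has
a non-trivial finite or abelian quotient, and let $H$ be a group of
$n$-unipotent automorphisms of $G$. Then $H$ has a normal subgroup $K$ of class
at most $c(n)$ such that $H/K$ has exponent dividing $e(n)$ and is a direct
product of $p$-groups. Moreover $H$ is locally nilpotent if and only if it is
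locally graded, and then its $d$-generator subgroups have class at most
$f(n,d)$.}

\medskip

\pf Take $r$ and $N$ from Lemma \ref{module} with $m=n^2$. For each prime $p$
dividing $N$, let $q_p$ be the least power of $p$ with $q_p\geq m$. Put
$$K=\bigcap_{p\mid N}H^{q_p},\qquad e(n)=\prod_{p\mid N}q_p,$$
with $K=H$ if $N=1$. Then $H/K$ has the required form.

Call a group acted on by $H$ \emph{tame} if either it is abelian and centralized
by $H$, or it is an elementary abelian $p$-group centralized by $H^{q_p}$ for
some $p\mid N$. Thus $K$ centralizes every tame group. In characteristic $p$ we
have $h^{q_p}-1=(h-1)^{q_p}$. So, by Lemma \ref{module}, an abelian group on
which $H$ acts $m$-unipotently has an $H$-invariant series with tame factors, of
length $s=r+\lceil\log_2N\rceil$.

Let $S$ be the direct product of the groups $U/U''$, where $U$ runs over all
$H$-invariant subgroups of $G$. Refine $S\geq S'\geq1$ to an $H$-invariant series
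$S=S_0\geq\dots\geq S_{2s}=1$ with tame factors. The subgroups $K_i=C_K(S_i)$
are normal in $H$, and $K_0\leq\dots\leq K_{2s}=K$. Lemma \ref{cocycle}, applied
to $S_{i+1}\trianglelefteq S_i$, shows that each $K_{i+1}/K_i$ is an abelian
group on which $H$ acts $m$-unipotently.

We claim that the same is true of $K_0$. (The first step imitates the
construction of powerful subgroups in \cite{CP}.) The subgroup $R=[G,K_0]$ is
normal in $GH$, and $K_0$ centralizes $R/R''$ by the definition of $S$. So does
the normal closure of $K_0$ in $GH$, which contains $R$. Hence $R'=R''$.

Suppose that the perfect group $P=R'$ is not trivial. By hypothesis it has a
finite non-abelian simple quotient. Let $Y$ be the intersection of the kernels of
all such quotients, a normal subgroup of $GH$. By Lemma \ref{finite}, $H$
centralizes $P/Y$, and therefore so does $[G,H]$. But $P\leq[G,H]$, so $P/Y$ is
abelian, which is absurd. Thus $R'=1$. Now $K_0$ centralizes $R$ and $G/R$, and
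Lemma \ref{cocycle} proves the claim.

It follows that $K$ has an $H$-invariant series of length $c(n)=s(2s+1)$ with
tame factors. This is a central series of $K$, which proves the first part.

Locally nilpotent groups are locally graded. For the converse and the bound we
may assume that $H$ is locally graded and has $d$ generators. The quotient of a
locally graded group by a locally nilpotent normal subgroup is locally graded
\cite{LMS}, so $H/K$ is locally graded. By the solution of the restricted
Burnside problem \cite{Z2}, its finite quotients have $(n,d)$-bounded order. Its
finite residual thus has bounded index, is finitely generated, and has no
non-trivial finite quotient; so it is trivial. Hence $H/K$ is a nilpotent group
of $(n,d)$-bounded order.

Consequently $K$ has an $(n,d)$-bounded number of generators. So have all its
subgroups, since $K$ has class at most $c(n)$. Each factor of our series in $K$
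which is not central in $H$ is then a $p$-group of bounded order on which $H$
acts as a $p$-group. The series therefore refines to a central series of $H$ of
$(n,d)$-bounded length. \epf

Together with Lemma \ref{finite}, this gives both conclusions of
\cite[Theorem C]{CP} without the invariant basis.

\begin{cor}\label{rf}
Let $H$ be a $d$-generator locally graded group of $n$-unipotent automorphisms
of a residually finite group $G$. Then $H$ is nilpotent of class at most
$f(n,d)$. If $G$ is profinite, the closure of $[G,H]$ is pro-nilpotent.
\end{cor}

Any group $B$ of exponent $q=p^a$ acts faithfully and $q$-unipotently on the
profinite abelian group $\mathbb F_p^B$. Taking for $B$ an infinite finitely
generated Burnside group, we see that the quotient $H/K$ in Theorem A is needed,
and that local gradedness is not automatic. Taking the groups $C_p\wr C_p^{\,k}$,
we see that $f$ must depend on $d$. Finally, an infinite finitely generated
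residually finite $p$-group $B$ acts faithfully on $\prod_Y\mathbb F_p[B/Y]$,
where $Y$ runs over its normal subgroups of finite index, and every element is
unipotent. So $n$ cannot be allowed to depend on the element of $H$, even in the
presence of an invariant basis.

\section{Finite groups of nil-automorphisms}

Throughout this section $H$ is as in Theorem B. We consider semidirect products
$\Gamma=G\rtimes H$, and write $\pi:\Gamma\to H$ for the projection. Groups act
on spaces on the left. For basic facts on hyperbolic groups we refer to
\cite{BH}. A subgroup $C$ is \emph{almost malnormal} if $C\cap C^g$ is finite
for all $g\notin C$.

To elements $y,z$ of a group we attach the sequence
$$z_0=z,\qquad z_{i+1}=y^{z_i},$$
and say that it \emph{terminates} if $z_i=y$ for some $i$. The elements
$g_i=y^{-1}z_i$ satisfy $g_{i+1}=[y,g_i]$. In particular the sequence terminates
if $y^{-1}z$ lies in the hypercentre of a finite subgroup containing $y$. If
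$y=h^{-1}$ and $z=y^g$, the identity $[u,h]=[y,u]^h$ gives
$[g,_{i+1}h]=g_i^{h^{i+1}}$. So our aim is to make the sequence terminate for all
$y\in H$ and all $z$ in the set $y^G$ of $G$-conjugates of $y$. Note that the
$z_i$ then stay in $y^G$.

We shall deal with one pair $(y,z)$ at a time, keeping the following properties.

\begin{Def}
The group $\Gamma=G\rtimes H$ is \emph{admissible} if it is hyperbolic and
\begin{itemize}
\item[(A1)] for $y\in H$ and $z\in y^G$, either the sequence $(z_i)$ terminates
or the pairs $(y,z_i)$ are pairwise non-conjugate in $\Gamma$;
\item[(A2)] for each finite subgroup $E\leq\Gamma$ there is $r$ such that
$$[E\cap G,_rN_\Gamma(E)]=1\quad\mbox{and}\quad
[N_G(E),_rN_\Gamma(E)]\leq C_G(E).$$
\end{itemize}
\end{Def}

Let $X$ be a $\delta$-hyperbolic graph. There is $\kappa=\kappa(\delta)$ such
that, for every finite group $A$ acting on $X$ and every vertex $w$, some vertex
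$v$ satisfies $\mathrm{diam}(Av)\leq\kappa$ and
$d(v,w)\leq\mathrm{diam}(Aw)+\kappa$. (Take a quasi-centre of $Aw$; see
\cite[III.$\Gamma$.3.3]{BH}.) For isometries $y,z$ of finite order, put
$$F(y)=\{v\mid\mathrm{diam}(\langle y\rangle v)\leq\kappa\},\qquad
D(y,z)=d(F(y),F(z)).$$

\begin{lemma}\label{double}
There is $D_0=D_0(\delta,p)$ with the following property. If $y,z$ have prime
order $p$ and $D(y,z)\geq D_0$, then
$\langle y,z\rangle=\langle y\rangle*\langle z\rangle$, the orbit maps of this
group are quasi-isometric embeddings, and $D(y,y^z)>D(y,z)$.
\end{lemma}

\pf The constants $\kappa_i$ below depend only on $\delta$ and $p$. Choose
$u\in F(y)$ and $v\in F(z)$ at distance $D=D(y,z)$. Let
$1\neq a\in\langle y\rangle$, and let $w$ be the vertex of $[u,v]$ whose distance
from $u$ is the integer part of the Gromov product $(v|av)_u$. Since
$d(u,au)\leq\kappa$, thinness of triangles bounds $d(w,aw)$ in terms of $\delta$.
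As $a$ generates $\langle y\rangle$, the vertex $w$ lies at bounded distance from
$F(y)$. Minimality of $D$ now gives $(v|av)_u\leq\kappa_1$. Likewise
$(u|bu)_v\leq\kappa_1$ for $1\neq b\in\langle z\rangle$.

Let $g=a_1\cdots a_l$ be a reduced word in
$\langle y\rangle*\langle z\rangle$. Put $x_i=a_1\cdots a_{i-1}u$ or
$a_1\cdots a_{i-1}v$, according as $a_i$ lies in $\langle y\rangle$ or in
$\langle z\rangle$. Then $d(x_i,x_{i+1})\geq D-\kappa$ and
$(x_{i-1}|x_{i+1})_{x_i}\leq\kappa_1+\kappa$. For large $D$ the local-to-global
estimate for broken geodesics gives $d(x_1,x_l)\geq(l-1)(D-\kappa_2)$, so
$$d(u,gu)\geq(l-1)(D-\kappa_2)-2D-\kappa.$$
As the free product has no non-trivial finite normal subgroup, the first two
claims follow. Moreover $y^{-1}y^z=y^{-1}z^{-1}yz$ has stable translation length
at least $4(D-\kappa_2)$. This length is at most $2D(y,y^z)+2\kappa$, so
$D(y,y^z)\geq2D-2\kappa_2-\kappa$, which exceeds $D$ when $D$ is large. \epf

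The central point of the construction is that the subgroups
$\langle y,z_n\rangle$ eventually become almost malnormal, up to a finite
subgroup. Step (b) of the proof is akin to a result of Reynolds on endomorphisms
of free groups \cite{Re}.

\begin{lemma}\label{malnormal}
Let $y,z$ be elements of odd prime order $p$ in a hyperbolic group $\Gamma$.
Suppose that $\langle y,z\rangle=\langle y\rangle*\langle z\rangle$ is
quasiconvex, and put $P_n=\langle y,z_n\rangle$. Then
$P_n=\langle y\rangle*\langle z_n\rangle$ for all $n$. For some $n$ there is a
finite subgroup $E$, normalized by $P_n$, such that $C=E\rtimes P_n$ is
quasiconvex and almost malnormal.
\end{lemma}

\pf Let $T$ be the Bass--Serre tree of $P_0$, and identify $\partial T$ with the
limit set of $P_0$ in $\partial\Gamma$. Let $o$ and $o_n$ be the vertices fixed
by $y$ and $z_n$. Edge stabilizers are trivial, so
$$o_{n+1}=z_n^{-1}o,\qquad[o,o_{n+1}]=[o,o_n]\cup z_n^{-1}[o_n,o].$$
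Thus $[o,o_n]$ has length $2^n$, and these segments form a ray with end $\rho$.
The natural map from the subdivided Bass--Serre tree of
$\langle y\rangle*\langle z_n\rangle$ onto $T_n=P_n[o,o_n]$ is locally injective,
hence an isomorphism. So $P_n$ is a free product, and the branch vertices of
$T_n$ form the orbits $P_no$ and $P_no_n$. Each $P_n$ is quasiconvex, with limit
set $\Lambda_n=\partial T_n$. The trees $T_n$ decrease, and the ball of radius
$2^n$ about $o$ in $T_n$ is $\langle y\rangle[o,o_n]$. Hence
$$\Lambda_\infty=\bigcap_n\Lambda_n=\langle y\rangle\rho$$
has exactly $p$ points.

\medskip

(a) \emph{$P_{n+1}$ is almost malnormal in $P_n$.}

Let $u\in P_n$ with $P_{n+1}\cap uP_{n+1}u^{-1}$ infinite. Then $T_{n+1}$ and
$uT_{n+1}$ share a line, and this line contains a vertex of $P_no_n$. In
$T_{n+1}$ such vertices are the midpoints of the $P_{n+1}$-translates of
$[o,o_{n+1}]$. So $a[o,o_{n+1}]=ub[o,o_{n+1}]$ for some $a,b\in P_{n+1}$. The
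element $a^{-1}ub$ fixes $o_n$, so it has odd order and cannot reverse the
segment. It therefore fixes an edge and is trivial.

\medskip

(b) \emph{For each quasiconvex $Q\leq\Gamma$ there is $m$ with the following
property: if $g\in\Gamma$, $n\geq m$ and $gQg^{-1}\cap P_n$ is infinite, then
$gQg^{-1}\cap P_m$ has finite index in $P_m$.}

Let $\mathcal K_n$ be the set of cosets $gQ$ whose limit set contains both ends
of some line of $T_n$ passing through $[o,o_n]$. The lines through $[o,o_0]$
correspond to uniform quasigeodesics through $1\in\Gamma$. So every coset in
$\mathcal K_0$ meets a fixed ball, and $\mathcal K_0$ is finite. From the
description of $[o,o_{n+1}]$ we get
$$\mathcal K_{n+1}\subseteq\mathcal K_n,\qquad
z_n\mathcal K_{n+1}\subseteq\mathcal K_n.$$
Choose $m$ with $\mathcal K_n=\mathcal K_m$ for all $n\geq m$. Then
$P_m=\langle z_m,z_{m+1}\rangle$ permutes the finite set $\mathcal K_m$. If
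$gQg^{-1}\cap P_n$ is infinite, it contains an element with an axis in $T_n$,
and some $P_n$-translate of this axis passes through $[o,o_n]$. Hence
$gQ\in\mathcal K_m$, and the stabilizer of $gQ$ in $P_m$ has finite index.

\medskip

(c) The setwise stabilizer $W$ of $\Lambda_\infty$ in $\Gamma$ is finite, because
$p\geq3$. We have $W=E\langle y\rangle$, where $E$ is the stabilizer of $\rho$ in
$W$. We claim that \emph{for all large $j$, the group $E$ is the pointwise
stabilizer of $\Lambda_j$.}

Let $e\in E$ and fix $n$. Take $\gamma_1,\gamma_2,\ldots\in P_n$ along a
quasigeodesic ray tending to $\rho$. As $e$ fixes $\rho$, the elements
$\gamma_i^{-1}e\gamma_i$ have bounded length, so $C_\Gamma(e)\cap P_n$ is
infinite. Centralizers are quasiconvex. By (b), $e$ centralizes a subgroup of
finite index in some $P_m$, and so fixes $\Lambda_m$ pointwise. The reverse
inclusion is clear. In particular, for large $j$, the group $P_j$ normalizes $E$
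and $E\cap P_j=1$.

\medskip

(d) Put $\tau=(\rho,y\rho,y^2\rho)$. Let $\Sigma$ be the set of $s\in\Gamma$ such
that $s^{-1}\tau$ is a triple of ends of $T$ spanning a tripod with centre $o$.
Such triples form a compact set, and $\Gamma$ acts properly on distinct triples
of $\partial\Gamma$. So $\Sigma$ is finite. Choose $j$ so large that (c) holds
from $j$ onwards, and that every $s\in\Sigma$ with
$s^{-1}\Lambda_\infty\subseteq\Lambda_j$ lies in $W$. Take $m$ from (b) for
$Q=P_{j+1}$. Let $n=\max(m,j+1)$ and $C=EP_n$.

Suppose that $C\cap gCg^{-1}$ is infinite. Then so is $P_n\cap gP_{j+1}g^{-1}$,
and (b) gives $g^{-1}\Lambda_\infty\subseteq\Lambda_{j+1}$. The centre of
$g^{-1}\tau$ is a branch vertex of $T_{j+1}$, so it equals $uo$ for some
$u\in P_j$. Then $gu\in\Sigma$ and $(gu)^{-1}\Lambda_\infty\subseteq\Lambda_j$,
whence $gu\in W$. Thus $g=ev$ with $e\in E$ and $v\in P_j$. Now
$P_n\cap vP_nv^{-1}$ is infinite, and repeated use of (a) gives $v\in P_n$. So
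$g\in C$. \epf

Next we choose the relations to be imposed.

\begin{lemma}\label{kernels}
Let $\Gamma$ be admissible, $y\in H$ and $z\in y^G$, and suppose that $(z_i)$
does not terminate. Then $y$ and some $z_n$ lie in a quasiconvex almost
malnormal subgroup $C$ which has normal subgroups $N_1\geq N_2\geq\cdots$ of
finite index, contained in $G$ and with trivial intersection, such that:
\begin{itemize}
\item[(i)] $(C\cap G)/N_k$ lies in the hypercentre of $C/N_k$;
\item[(ii)] if $\mathbf a,\mathbf b$ are finite tuples in $C$, $\mathbf a$
generates a finite subgroup, and $k$ is large in terms of $\mathbf a,\mathbf b$,
then for each $c\in C$ with $\mathbf a^c\equiv\mathbf b\pmod{N_k}$ there is
$c'\in C$ with $\mathbf a^{c'}=\mathbf b$ and $\pi(c')=\pi(c)$.
\end{itemize}
\end{lemma}

\pf Let $p$ be the order of $y$. In a Cayley graph of $\Gamma$, only finitely
many conjugacy classes of pairs of elements of order $p$ have $D<D_0$. By (A1)
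and Lemma \ref{double}, after replacing $z$ by some $z_i$ we may assume that
$\langle y,z\rangle=\langle y\rangle*\langle z\rangle$ is quasiconvex.

\medskip

{\bf Case 1.} $p$ is odd.

Take $C=E\rtimes P$, with $P=P_n$, from Lemma \ref{malnormal}. Since $\pi(P)$ is
cyclic, (A2) shows that the finite group $P/C_{P\cap G}(E)$ is nilpotent. It is
generated by $p$-elements, so it is a $p$-group. The group $P\cong C_p*C_p$ is
residually a finite $p$-group. Let $(N_k)$ be a chain inside $C_{P\cap G}(E)$
which is cofinal among the normal subgroups of $p$-power index in $P$. Each $N_k$
is normal in $C$. By (A2), $E\cap G$ is hypercentral in $C$, while
$(C\cap G)/(E\cap G)N_k$ embeds $C$-equivariantly in the $p$-group $C/EN_k$. This
proves (i).

\medskip

{\bf Case 2.} $p=2$.

Let $C$ be the maximal virtually cyclic subgroup containing
$\langle y,z\rangle$. It is quasiconvex and almost malnormal, and has a finite
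normal subgroup $E$ with $C/E\cong C_2*C_2$. Lift the two standard generators to
$2$-elements $x_1,x_2$, and put $t=x_1x_2$ and $M=C\cap G$. The group
$A=C_G(E)\cap E\langle t\rangle$ is abelian, normal and of finite index in $C$.
Write $A=(A\cap E)\times\langle u\rangle$, where $u=t^me$ with $m\geq1$ and
$e\in E$.

Since $|C_M(E):A|\leq2$, (A2) shows that $ME/AE$ is hypercentral in the finite
dihedral group $C/AE$. So it is a $2$-group. Let $\ell$ be the order of $\pi(t)$,
which is $1$ or a prime. As $t^\ell\in M$, the integer $m$ divides $2^i\ell$ for
some $i$. Thus either $\ell$ divides $m$, or $m$ is a power of $2$.

We claim that $\zeta=[u,t]=[e,t]\in A\cap E$ is a $2$-element. By (A2), $E\cap G$
is nilpotent and its odd part is centralized by $x_1$ and $x_2$, hence by $t$.
Compute modulo the Sylow $2$-subgroup of $E\cap G$. If $\ell$ divides $m$, then
$e\in E\cap G$, so $\zeta\equiv1$. If $m$ is a power of $2$, then
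$\zeta^m\equiv[u,t^m]=[u,ue^{-1}]=1$, so again $\zeta\equiv1$.

Hence some $v=u^{2^j}$ is central in $E\langle t\rangle$. The element
$w=v^{-1}v^{x_1}\in G$ is also central in $E\langle t\rangle$, it is inverted by
$x_1$, and $w\equiv v^{-2}$ modulo $E$. Put $N_k=\langle w^{2^k}\rangle$. Then
$M/(E\cap G)N_k$ is isomorphic to a normal $2$-subgroup of the dihedral group
$C/EN_k$. Such a subgroup is hypercentral, and (i) follows as in Case 1.

\medskip

We prove (ii) in both cases. Let $\widehat C=\varprojlim C/N_k$; note that $\pi$
extends continuously to $\widehat C$. By compactness it suffices to find $c'$
when $c\in\widehat C$ and $\mathbf a^c=\mathbf b$. If $\mathbf a$ lies in $E$,
then any $c'\in C$ with the same image as $c$ in $C/N_1$ will do, since
$N_1\leq C_G(E)$. Otherwise $cE$ conjugates some element of order $p$ of
$C/E\cong C_p*C_p$ to another such element. We show that this forces $c\in C$.

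For odd $p$, the group $\widehat C/E$ is the free pro-$p$ product of the two
factors. They are non-conjugate and malnormal in it \cite[Theorem 9.1.12]{RZ},
and each element of order $p$ of $C/E$ is conjugate in $C/E$ into one of them.
So $c\in C$. For $p=2$, we have $\widehat C/E=V\rtimes C_2$, where the completion
$V$ of $\mathbb Z$ is the product of the $2$-adic integers and a finite group of
odd order. If $\nu\in V$ conjugates one reflection of $C/E$ to another, then
$2\nu\in\mathbb Z$, and hence $\nu\in\mathbb Z$. Again $c\in C$. \epf

Let $\Gamma_k$ be the quotient of $\Gamma$ by the normal closure of $N_k$. As
$N_k\leq G$, we have $\Gamma_k=G_k\rtimes H$. Write $\bar C_k$ for the image of
$C$. Fix a finite generating set $S$ of $\Gamma$ such that $S\cap C$ generates
$C$. The \emph{cusped space} $X_k$ of \cite{GM1} is the graph with vertices
$(\gamma,m)$, where $\gamma\in\Gamma_k$ and the \emph{depth} $m$ is a
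non-negative integer. Its edges join $(\gamma,m)$ to $(\gamma,m+1)$, join
$(\gamma,0)$ to $(\gamma s,0)$ for $s\in S$, and join $(\gamma,m)$ to
$(\gamma c,m)$ whenever $c\in\bar C_k$ has length at most $2^m$ in $S\cap C$. We
need the following form of the Dehn filling theorem.

\begin{thm}\label{dehn}
Let $C$ be a quasiconvex almost malnormal subgroup of a hyperbolic group
$\Gamma$, and let $(N_k)$ be a descending chain of normal subgroups of finite
index in $C$ with trivial intersection. Then, for all large $k$:
\begin{enumerate}
\item $\Gamma_k$ is hyperbolic, $\bar C_k\cong C/N_k$, and any prescribed finite
subset of $\Gamma$ injects in $\Gamma_k$;
\item $X_k$ is $\delta$-hyperbolic, with $\delta$ independent of $k$.
\end{enumerate}
\end{thm}

Indeed $\Gamma$ is hyperbolic relative to $C$ by \cite[Theorem 7.11]{Bo}. Part 1
is then \cite[Theorem 1.1 and Corollary 1.2]{Os}. For part 2 see
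\cite[Proposition 2.3]{AGM}, and \cite[Section 2]{GM2}, where torsion is allowed.

\begin{prop}\label{step}
With $C$ and $N_k$ as in Lemma \ref{kernels}, the group $\Gamma_k$ is admissible
for all large $k$, and the sequence $(z_i)$ terminates in $\Gamma_k$.
\end{prop}

\pf The sequence terminates by (i), since $y^{-1}z_n\in C\cap G$. If $C=\Gamma$,
admissibility also follows from (i), so assume that $C\neq\Gamma$. The definition
of $X_k$ gives the following.
\begin{itemize}
\item[$(*)$] If $a\in\Gamma_k$ moves $(\gamma,m)$ by at most $L$, then
$a^\gamma$ is the image of an element of $\Gamma$ of length at most $L2^{m+L}$.
If $m>L$, this element can be taken in $C$.
\end{itemize}
Recall also that an isometry which moves both ends of a geodesic by a bounded
amount moves all its vertices by a bounded amount. By Theorem \ref{dehn} the
bound is independent of $k$.

\medskip

{\bf Claim.} \emph{Let $\mathbf a,\mathbf b$ be finite tuples in $\Gamma$, and
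let $k$ be large in terms of them. Suppose that $\gamma\in\Gamma_k$ conjugates
the image $\bar{\mathbf a}$ to $\bar{\mathbf b}$. Suppose also that $\mathbf a$
generates a finite subgroup, or that $\bar{\mathbf a}$ is not conjugate into
$\bar C_k$. Then $\mathbf a^g=\mathbf b$ for some $g\in\Gamma$ with
$\pi(g)=\pi(\gamma)$.}

\medskip

Take a geodesic from $(1,0)$ to $(\gamma,0)$. The entries of $\bar{\mathbf a}$
move each of its vertices by at most some integer $L\geq1$, independent of $k$
and $\gamma$. We may assume that $L$ bounds the lengths of the entries of
$\mathbf a$ and $\mathbf b$. List in order the vertices
$(\gamma_0,m_0),\dots,(\gamma_l,m_l)$ of the geodesic which have depth at most
$L+1$. Put $R=L2^{2L+1}$, and take $k$ so large that the ball of radius $3R$ of
$\Gamma$ injects in $\Gamma_k$. By $(*)$, each $\bar{\mathbf a}^{\gamma_i}$ has
a unique lift $\mathbf a_i$ with entries in the ball of radius $R$. Here
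$\mathbf a_0=\mathbf a$ and $\mathbf a_l=\mathbf b$.

We find successively $g_i\in\Gamma$ with $\mathbf a_i^{g_i}=\mathbf a_{i+1}$ and
$\pi(g_i)=\pi(\gamma_i^{-1}\gamma_{i+1})$. If the two listed vertices are
consecutive on the geodesic, take a lift of $\gamma_i^{-1}\gamma_{i+1}$ of length
at most $R$. Otherwise both have depth $L+1$, the element
$\gamma_i^{-1}\gamma_{i+1}$ lies in $\bar C_k$, and $\mathbf a_i,\mathbf a_{i+1}$
lie in $C$ by $(*)$. In this case $\mathbf a$ must generate a finite subgroup,
and so does its conjugate $\mathbf a_i$. There are only finitely many
possibilities for $\mathbf a_i$ and $\mathbf a_{i+1}$, so (ii) provides $g_i$ for
large $k$. The product of the $g_i$ proves the Claim.

\medskip

\emph{Property (A1).} Suppose that $x\in H$ and $w\in x^{G_k}$ violate (A1) in
$\Gamma_k$. Replacing $w$ by a later term, we may assume that the sequence
$w_0=w$, $w_{i+1}=x^{w_i}$ does not terminate and that the conjugacy class of
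$(x,w_i)$ is periodic in $i$. Then $D(x,w_i)$, measured in $X_k$, is periodic,
and Lemma \ref{double} forces $D(x,w_i)<D_0$ for all $i$. So $x$ and $w_i$ both
move some vertex by at most $L_0=2D_0+\kappa$.

No pair $(x,w_i)$ is conjugate into $\bar C_k$, since otherwise the sequence
would terminate by (i). By $(*)$ the vertex has depth at most $L_0$. Hence
$(x,w_i)^\gamma=(\bar a,\bar b)$ for some $\gamma\in\Gamma_k$ and some $a,b$ in a
fixed ball of $\Gamma$. The Claim, applied twice with $\mathbf a=(x)$, gives
$a=x^g$ and $b=x^{g'}$ with $\pi(g)=\pi(g')=\pi(\gamma)$. So $(a,b)$ is conjugate
in $\Gamma$ to a pair $(x,v)$ with $v\in x^G$.

There is therefore a finite set $\mathcal V\subseteq x^G$, independent of $k$,
such that each $(x,w_i)$ is conjugate to $(x,\bar v_i)$ for some
$v_i\in\mathcal V$. The pairs $(x,x^{v_i})$ and $(x,v_{i+1})$ become conjugate in
$\Gamma_k$, and their images are not conjugate into $\bar C_k$. For large $k$ the
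Claim shows that they are conjugate in $\Gamma$. So the pairs in the sequence
attached to $(x,v_0)$ in $\Gamma$ fall into finitely many conjugacy classes. By
(A1) that sequence terminates. Then so does $(w_i)$, a contradiction.

\medskip

\emph{Property (A2).} Let $\bar B\leq\Gamma_k$ be finite, and choose a vertex $v$
with $\mathrm{diam}(\bar Bv)\leq\kappa$. There is $L_1\geq\kappa$, depending only
on $\delta$, such that $\bar B$ moves each vertex of $[v,\gamma v]$ by at most
$L_1$, for all $\gamma\in N_{\Gamma_k}(\bar B)$. If none of these geodesics
reaches depth $0$, then $N_{\Gamma_k}(\bar B)$ lies in a conjugate of $\bar C_k$,
and (i) gives (A2) for $\bar B$.

Otherwise, by $(*)$, we may conjugate $\bar B$ so that it is the image of a
subset $B$ of a fixed ball of $\Gamma$. For large $k$, the set $B$ is a subgroup
which maps isomorphically onto $\bar B$, and $B\cap G$ maps onto
$\bar B\cap G_k$. There are finitely many such $B$. Apply the Claim to a tuple
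listing $B$ and to its permutations. It shows that $N_\Gamma(B)$ and
$N_{\Gamma_k}(\bar B)$ have the same image $I$ in $\mathrm{Aut}(B)\times H$. Both
$N_G(B)/C_G(B)$ and $N_{G_k}(\bar B)/C_{G_k}(\bar B)$ are identified with the
kernel of $I\to H$. So (A2) for $\bar B$ follows from (A2) for $B$. \epf

{\bf Theorem B} \emph{Let $H$ be a finite group all of whose non-trivial
elements have prime order. Then $H$ acts faithfully by nil-automorphisms on some
finitely generated group.}

\medskip

\pf Let $\Gamma^{(0)}=H*\langle\xi\rangle$, with $\xi$ of infinite order, and let
$G^{(0)}$ be the normal closure of $\xi$. Then
$\Gamma^{(0)}=G^{(0)}\rtimes H$ is hyperbolic. A non-trivial finite subgroup lies
together with its normalizer in a conjugate of $H$, which meets $G^{(0)}$
trivially. This gives (A2). If $y\in H$ and $y\neq z\in y^{G^{(0)}}$, then $y$
and $z$ fix different vertices of the Bass--Serre tree, and the distance between
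the fixed vertices of $y$ and $z_i$ doubles at each step. This gives (A1).

Enumerate the pairs $(y,z)$ with $y\in H$ and $z\in y^{G^{(0)}}$. We construct
successive admissible quotients $\Gamma^{(j)}$ in which $[\xi,h]\neq1$ for all
$1\neq h\in H$. If the sequence of the $j$-th pair terminates in
$\Gamma^{(j-1)}$, put $\Gamma^{(j)}=\Gamma^{(j-1)}$. Otherwise let $\Gamma^{(j)}$
be given by Proposition \ref{step}, with $k$ so large that the elements
$[\xi,h]$ remain non-trivial.

The direct limit has the form $G\rtimes H$, and $H$ acts faithfully on $G$. The
group $G$ is finitely generated, having finite index in a finitely generated
group. Every sequence $(z_i)$ with $y\in H$ and $z\in y^G$ terminates, so every
element of $H$ is a nil-automorphism of $G$. \epf

\begin{thebibliography}{99}

\bibitem{AGM} I.~Agol, D.~Groves, J.~F.~Manning, Residual finiteness, QCERF and
fillings of hyperbolic groups, \emph{Geom. Topol.} 13 (2009), 1043--1073.

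\bibitem{Ba} R.~Baer, Engelsche Elemente Noetherscher Gruppen,
\emph{Math. Ann.} 133 (1957), 256--270.

\bibitem{Bo} B.~H.~Bowditch, Relatively hyperbolic groups,
\emph{Internat. J. Algebra Comput.} 22 (2012), 1250016.

\bibitem{BH} M.~R.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{BM} R.~G.~Burns, Yu.~Medvedev, A note on Engel groups and local
nilpotence, \emph{J. Austral. Math. Soc. Ser. A} 64 (1998), 92--100.

\bibitem{CP} C.~Casolo, O.~Puglisi, Nil-automorphisms of groups with residual
properties, arXiv:1203.3645.

\bibitem{CT} P.~G.~Crosby, G.~Traustason, On right $n$-Engel subgroups,
\emph{J. Algebra} 324 (2010), 875--883.

\bibitem{Fr} M.~Frati, \emph{Unipotent automorphisms of soluble groups},
doctoral thesis, Universit\`a di Firenze, 2013.

\bibitem{GM1} D.~Groves, J.~F.~Manning, Dehn filling in relatively hyperbolic
groups, \emph{Israel J. Math.} 168 (2008), 317--429.

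\bibitem{GM2} D.~Groves, J.~F.~Manning, Dehn fillings and elementary splittings,
\emph{Trans. Amer. Math. Soc.} 370 (2018); arXiv:1506.03831.

\bibitem{LMS} P.~Longobardi, M.~Maj, H.~Smith, A note on locally graded groups,
\emph{Rend. Sem. Mat. Univ. Padova} 94 (1995), 275--277.

\bibitem{Os} D.~V.~Osin, Peripheral fillings of relatively hyperbolic groups,
\emph{Invent. Math.} 167 (2007), 295--326.

\bibitem{PT1} O.~Puglisi, G.~Traustason, Unipotent automorphisms of solvable
groups, \emph{J. Group Theory} 20 (2017), 573--578.

\bibitem{PT2} O.~Puglisi, G.~Traustason, Some remarks on unipotent automorphisms,
\emph{Int. J. Group Theory} 9 (2020), 293--300.

\bibitem{Re} P.~Reynolds, Dynamics of irreducible endomorphisms of $F_n$,
preprint, 2010.

\bibitem{RZ} L.~Ribes, P.~Zalesskii, \emph{Profinite groups}, 2nd ed., Springer,
2010.

\bibitem{Z1} E.~I.~Zelmanov, Engel Lie algebras, \emph{Siberian Math. J.} 29
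(1988), 777--781.

\bibitem{Z2} E.~I.~Zelmanov, Solution of the restricted Burnside problem for
groups of odd exponent, \emph{Math. USSR-Izv.} 36 (1991), 41--60; Solution of
the restricted Burnside problem for $2$-groups, \emph{Math. USSR-Sb.} 72 (1992),
543--565.

\end{thebibliography}
\end{document}
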